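\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem*{theor*}{Theorem}
\newtheorem*{los}{Lemma on the spectrum}
\newtheorem{lemma}{Lemma}

\title[A comparison proof of Popov's asymptotics]{A comparison proof of the
uniform asymptotics of the positive spectrum of periodic Sturm--Liouville
problems in the passage from a definite to an indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of D.~A.~Popov's theorem on the positive periodic
eigenvalues of the equation \(u''+\lambda^2(g(x)-a)u=0\), where \(g\) is even
and has one simple minimum \(a_2>0\) and one simple maximum \(a_1\) per period.
The theorem gives two terms of the asymptotics, uniformly in
\(0\leqslant a<a_1\), together with the numbering of the eigenvalues and the
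number of zeros of the eigenfunctions. The proof encloses the equation between
two exactly solvable ones. It needs no asymptotic solutions and no uniform
expansions of special functions. Four derivatives of \(g\) suffice instead of
six, and the remainders \(O(\lambda^{-2/3}\ln\lambda)\) and
\(O(\lambda^{-1/2}(\ln\lambda)^{1/2})\) are both replaced by
\(O(\lambda^{-1}\ln\lambda)\).
\end{abstract}
\begin{flushleft}
UDC~517.927.25
\end{flushleft}
\maketitle

\section{Introduction}\label{pt:1}
The subject of this paper is the family of periodic problems
\begin{equation}\label{eq:main}
	u''+\lambda^2(g(x)-a)\,u=0,\qquad
	u(-\pi)=u(\pi),\qquad u'(-\pi)=u'(\pi),
\end{equation}
with spectral parameter \(\lambda>0\). The even \(2\pi\)-periodic function
\(g\) increases on \([0,\pi]\) from \(a_2>0\) to \(a_1\), and \(a\) runs over
\(U=[0,a_1)\). The weight \(g-a\) is positive for \(a<a_2\) and changes sign
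for \(a>a_2\). A pair of turning points appears at \(a=a_2\) and merges again
at \(a=a_1\). The question is to describe the large eigenvalues uniformly on
\(U\).

For indefinite problems with fixed turning points, eigenvalue asymptotics can
be found in \cite{Dya,Tum}. Quantization rules near the top of a potential
barrier, which here corresponds to \(a=a_2\), were studied by M\"arz
\cite{Mar}, Bleher \cite{Ble}, and Colin de Verdi\`ere and Parisse \cite{CP}.
The value \(a=a_1\) corresponds to the bottom of a well. For wells of class
\(C^5\) on the line, Dong, Miller and Young \cite{DMY} proved a rule that is
uniform down to the bottom and has the same accuracy as \eqref{eq:los1} below.
Their proof uses bounds for products of parabolic cylinder functions.

For problem \eqref{eq:main} on the whole of \(U\) the answer is due to Popov
\cite{Pop}. His proof rests on Olver's asymptotic solutions, error bounds and
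connection coefficients for two coalescing turning points \cite{Olv75}. The
characteristic determinant is evaluated in five regions of the parameter by
means of several expansions of the Weber functions, including the uniform
expansions of \cite{Olv59}. Existence, completeness and numbering of the two
branches of the spectrum then need separate arguments.

Our aim is to prove Popov's theorem without this apparatus. A Liouville
transformation turns \eqref{eq:main} into Weber's equation with a bounded
additional potential. If this potential is replaced by its upper or lower
bound, the result is again \emph{exactly} Weber's equation, with a slightly
shifted parameter. Comparison theorems therefore locate the eigenvalues, and
no solution has to be approximated near a turning point. Comparison also keeps
track of the number of zeros, so the branches come with their numbering. Two
regions of the parameter suffice. The only facts needed about special
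functions are Stirling's formula, the spectrum of the harmonic oscillator, and
the leading term \eqref{eq:W} of the Weber function at infinity for a
\emph{fixed} parameter.

The individual tools are classical. The change of variable goes back to Miller
and Good \cite{MG}, and its regularity is studied in \cite{Olv75,DMY}. In
\S\ref{pt:3} we prove directly, by scaling and with Langer's turning point
variable, all that we need about it. The phase angle is Pr\"ufer's \cite{Pru}.
Dividing an indefinite equation by the spectral parameter to gain monotonicity
is an old device; see B\^ocher \cite{Boc} and \cite[Ch.~X]{Inc}. The comparison
with the oscillator through the IMS localization formula follows Simon
\cite{Sim}.

The letter \(C\) and the constants implicit in \(O(\cdot)\) and in
\(\lambda\gg1\), \(p\gg1\) never depend on \(a\), \(\lambda\), \(p\) or the
independent variable. We write \(f_1\asymp f_2\) if
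\(C^{-1}\leqslant f_1/f_2\leqslant C\), and \(t_+=\max(t,0)\).

\section{Statement of results}\label{pt:2}
The function \(g\) is subject to the following conditions.
\begin{enumerate}
\item \(g\in C^4(\mathbb R)\) is even and \(2\pi\)-periodic, \(g(0)=a_2>0\),
and \(g(\pi)=a_1\).
\item \(g'>0\) on \((0,\pi)\), \(g''(0)=2\kappa>0\), and \(g''(\pi)<0\).
\end{enumerate}
Every function of the class \(\mathcal G\) of \cite{Pop} satisfies them once
the origin is placed at its minimum. Put
\[
	F(a)=2\int_0^\pi(g-a)_+^{1/2}\,dx\quad(a\in U),\qquad
	\beta(a)=\frac4\pi\int_0^\pi(a-g)_+^{1/2}\,dx\quad(a\geqslant a_2).
\]
For \(0\leqslant a<a_2\) fix any function \(\beta(a)\) such that
\begin{equation}\label{eq:beta}
	\frac{\beta(a)\sqrt\kappa}{a-a_2}\asymp1,\qquad
	\frac{\beta(a)\sqrt\kappa}{a-a_2}=1+O(a_2-a).
\end{equation}
The simplest choice is \((a-a_2)/\sqrt\kappa\).

The choice made in \cite{Pop} is also admissible. There \(g(x)=g_1(x^2)\), and
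the smooth continuation \(h(x)=g_1(-x^2)=a_2-\kappa x^2+O(x^4)\) is assumed to
decrease strictly for \(x>0\) until it reaches zero. One takes
\[
	-\beta(a)=\alpha_2^2=\frac4\pi\int_0^{x_2}\sqrt{h-a}\,dx,\qquad h(x_2)=a.
\]
Here \(x_2^2\asymp a_2-a\). Hence on \([0,x_2]\) the function \(h\) lies
between two parabolas \(a_2-\kappa'x^2\) with \(\kappa'\asymp1\) and
\(\kappa'=\kappa+O(a_2-a)\). For such a parabola
\(\alpha_2^2=(a_2-a)/\sqrt{\kappa'}\), and \eqref{eq:beta} follows.

As in \cite{Pop}, let \(\lambda_p^0=2\pi p/F(a)\),
\(b_2(\lambda)=\lambda\beta(a)/2\), and
\begin{equation}\label{eq:H}
	H_\pm(x)=\pm\arctan e^{\pi x}-x+x\ln|x|-\arg\Gamma\left(\tfrac12+ix\right).
\end{equation}
Here \(\arg\Gamma=\Im\ln\Gamma\) is the continuous branch vanishing at
\(x=0\), which is the branch used in the computations of \cite{Pop}.

Denote by \(\lambda_{1,a}\leqslant\lambda_{2,a}\leqslant\ldots\) the positive
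eigenvalues whose eigenfunctions have zeros, counted with multiplicity. As in
the definite case, the index \(0\) is reserved for eigenfunctions without
zeros; see the remark at the end of \S\ref{pt:6}.

\begin{theor*}
Let \(g\) satisfy conditions \textup{(1), (2)}, and let \(a\in U\).
\begin{enumerate}
\item For each integer \(p\geqslant1\), problem \eqref{eq:main} has exactly
one positive eigenvalue \(\lambda_+(a,p)\) with an even eigenfunction having
\(2p\) zeros on \([-\pi,\pi)\), and exactly one, \(\lambda_-(a,p)\), with an
odd eigenfunction having \(2p\) zeros. There is at most one further positive
eigenvalue, \(\lambda_+(a,0)\). It lies below all the others, and its
eigenfunction has no zeros. If \(p\geqslant1\) and \(\lambda_\pm(a,p)\gg1\),
in particular if \(p\gg1\), then
\begin{equation}\label{eq:thm}
	\lambda_\pm(a,p)=\lambda_p^0+F(a)^{-1}H_\pm\bigl(b_2(\lambda_p^0)\bigr)
	+F(a)^{-1}\,O\bigl((\lambda_p^0)^{-1}\ln\lambda_p^0\bigr).
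\end{equation}
\item For every \(p\geqslant1\) the numbers \(\lambda_{2p-1,a}\),
\(\lambda_{2p,a}\) are \(\lambda_-(a,p)\), \(\lambda_+(a,p)\) in some order.
If \(a\geqslant a_2\) and \(p\gg1\), then
\(\lambda_{2p-1,a}=\lambda_-(a,p)<\lambda_+(a,p)=\lambda_{2p,a}\).
\end{enumerate}
\end{theor*}

This contains the theorem of \cite{Pop}. The remainder there is
\(F(a)^{-1}O((\lambda_p^0)^{-2/3}\ln\lambda_p^0)\) for \(a\geqslant a_2\). For
\(a<a_2\), where \(F(a)\asymp1\), it is
\(O((\lambda_p^0)^{-1/2}(\ln\lambda_p^0)^{1/2})\). Formula \eqref{eq:thm} will
be deduced from its implicit form.

\begin{los}
Let \(a_0=(a_1+a_2)/2\) and \(\lambda=\lambda_\pm(a,p)\gg1\).
\begin{enumerate}
\item If \(a_0\leqslant a<a_1\), then
\begin{equation}\label{eq:los1}
	\lambda F(a)=2\pi p\pm\frac\pi2+O(\lambda^{-1}).
\end{equation}
\item If \(0\leqslant a\leqslant a_0\), then
\begin{equation}\label{eq:los2}
	\lambda F(a)=2\pi p+H_\pm(b_2(\lambda))+O(\lambda^{-1}\ln\lambda).
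\end{equation}
\end{enumerate}
\end{los}

We record the properties of \(H_\pm\) that will be used. These functions are
continuous, and for \(x\neq0\)
\begin{equation}\label{eq:dH}
	H_\pm'(x)=\pm\frac{\pi}{2\cosh\pi x}+\ln|x|-D(x),\qquad
	D(x)=\Re\frac{\Gamma'}{\Gamma}\left(\tfrac12+ix\right).
\end{equation}
By Stirling's formula, \(\arg\Gamma(\frac12+ix)=x\ln|x|-x+O(|x|^{-1})\) and
\(D(x)=\ln|x|+O(|x|^{-1})\) as \(|x|\to\infty\). Hence \(H_\pm\) are bounded,
and
\begin{equation}\label{eq:propH}
	H_\pm(-\infty)=0,\qquad
	H_\pm(x)=\pm\frac\pi2+O(x^{-1})\quad(x\to+\infty),\qquad
	|xH_\pm'(x)|\leqslant C.
\end{equation}

\section{The Liouville transformation}\label{pt:3}
The following lemma will be applied at both extrema of \(g\).

\begin{lemma}\label{lem:1}
Let \(q\in C^4[-\pi,\pi]\) be even, with \(q(0)=0\), \(q''(0)=2\kappa>0\) and
\(q'>0\) on \((0,\pi)\). Let \(E\) range over a compact subset of
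\((-\infty,q(\pi))\). For \(E\geqslant0\) put
\(B=\frac4\pi\int_0^\pi(E-q)_+^{1/2}dx\). For \(E<0\) let \(B\) satisfy
\(B\sqrt\kappa/E\asymp1\) and \(B\sqrt\kappa/E=1+O(|E|)\). Then there is a
function \(\zeta\in C^2[0,\pi]\cap C^3(0,\pi]\) such that, uniformly in \(E\),
\begin{equation}\label{eq:zeta}
	(\zeta^2-B)\,\zeta'^2=q-E,\qquad \zeta(0)=\zeta''(0)=0,\qquad
	\zeta'\asymp1,\qquad \zeta'',\zeta'''=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Dividing \(q,E,B,\zeta\) by \(\kappa,\kappa,\kappa^{1/2},\kappa^{1/4}\), we may
assume that \(\kappa=1\). Since \(q\) is even, \(q''(x)=2+O(x^2)\) and
\(q'''(x)=O(|x|)\). If \(E>0\), define \(x_0>0\) by \(q(x_0)=E\) and put
\(\varepsilon=x_0^2\). If \(E\leqslant0\), put \(x_0=0\) and
\(\varepsilon=E\). Let \(\ell=(x^2+|\varepsilon|)^{1/2}\), and write
\(f\approx1\) if both \(f\asymp1\) and \(f=1+O(\ell^2)\). This property is
preserved by products and fixed real powers.

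\emph{Construction.} Let \(\rho=\bigl((q-E)/(x^2-\varepsilon)\bigr)^{1/2}\).
For \(E\leqslant0\) the number \(\rho^2\) lies between \(1\) and \(q/x^2\), so
\(\rho\approx1\). For \(E>0\) it is the second divided difference of \(q\) at
\(x,x_0,-x_0\):
\[
	\rho^2=\iint_{s,t\geqslant0,\ s+t\leqslant1}
	q''\bigl(sx+tx_0-(1-s-t)x_0\bigr)\,ds\,dt.
\]
This function of \((x,x_0)\) is continuous and positive on
\([0,\pi]\times[0,\pi)\), and \(x_0\) stays away from \(\pi\). Therefore
\begin{equation}\label{eq:rho}
	\rho\approx1,\qquad\rho'=O(\ell),\qquad\rho''=O(1)\qquad(E>0).
\end{equation}
Put \(\gamma=\varepsilon/B\), with \(\gamma=1\) for \(E=0\). Then
\(\gamma\approx1\). For \(E<0\) this is the hypothesis, and for \(E>0\) the
number \(1/\gamma\) is the mean of \(\rho\) over \([0,x_0]\) with weight
\((\varepsilon-x^2)^{1/2}\). Put \(\sigma=\gamma\rho\) and define the
increasing function \(y(x)\) by
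\begin{equation}\label{eq:y}
	\Phi(y)=\int_{x_0}^x\sigma\,d\Phi,\qquad
	\Phi(x)=\int_{x_0}^x|t^2-\varepsilon|^{1/2}\,dt.
\end{equation}
Then \(y(x_0)=x_0\), and \(y(0)=0\) by the choice of \(\gamma\). For
\(x\neq x_0\) the function \(y\) is of class \(C^3\), and successive
differentiation gives
\begin{align}
	(y^2-\varepsilon)\,y'^2&=\sigma^2(x^2-\varepsilon)=\gamma^2(q-E),
	\label{eq:y1}\\
	2(y^2-\varepsilon)\,y'y''&=\gamma^2q'-2yy'^3,\label{eq:y2}\\
	2(y^2-\varepsilon)(y'y'''+y''^2)&=\gamma^2q''-2y'^4-10\,yy'^2y''.
	\label{eq:y3}
\end{align}
Thus \(\zeta=\gamma^{-1/2}y\) solves the equation in \eqref{eq:zeta}. It
remains to establish the smoothness and the bounds for \(y\).

\emph{The region \(x>2x_0\).} Here \(x^2-\varepsilon\asymp\ell^2\). By
\eqref{eq:y}, \(\Phi(y)=m\Phi(x)\), where \(m\) is a mean of \(\sigma\) over
\([x_0,x]\), so \(m\approx1\). The function \(\Phi\) is convex on
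\([x_0,\infty)\) and vanishes at \(x_0\). Hence \((y-x_0)/(x-x_0)\) lies
between \(1\) and \(m\), and then so do \(y/x\) and \((y+x_0)/(x+x_0)\).
Consequently \((y^2-\varepsilon)/(x^2-\varepsilon)\) lies between \(1\) and
\(m^2\) for either sign of \(\varepsilon\), and \eqref{eq:y1} gives
\(y'\approx1\). The right-hand side of \eqref{eq:y2} is now \(O(x\ell^2)\), so
\(y''=O(x)\). The right-hand side of \eqref{eq:y3} is then \(O(\ell^2)\), so
\(y'''=O(1)\). For \(E\leqslant0\) this proves the lemma, since \(y''=O(x)\)
also gives \(y\in C^2[0,\pi]\) and \(y''(0)=0\).

\emph{The region \(x\leqslant2x_0\), \(E>0\).} Let
\[
	L(X)=(X-1)\left(\frac32\int_0^1\sqrt{s\,(2+s(X-1))}\,ds\right)^{2/3},
	\quad\text{so that}\quad
	\frac23L|L|^{1/2}=\int_1^X|t^2-1|^{1/2}dt.
\]
This is a fixed smooth function on \([0,\infty)\) with \(L'>0\) and
\(L(\infty)=\infty\). Put \(X=x/x_0\), \(Y=y/x_0\), \(\tau=L(X)\),
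\(\eta=L(Y)\), and regard \(\sigma\) as a function of \(\tau\). Since
\(\Phi(x)=\frac23\varepsilon\tau|\tau|^{1/2}\), equation \eqref{eq:y} gives
\[
	\eta=\tau m^{2/3},\qquad \frac{d\eta}{d\tau}=\sigma m^{-1/3},\qquad
	m=\frac32\int_0^1\sigma(s\tau)\sqrt s\,ds\asymp1.
\]
In this region \(\ell\asymp x_0\). By \eqref{eq:rho}, \(\sigma-1\) is
\(O(\varepsilon)\) in the \(C^2\) norm with respect to \(X\), and hence with
respect to \(\tau\). The same is then true of \(m-1\) and of
\(d\eta/d\tau-1\), so \(\eta-\tau=O(\varepsilon)\) in \(C^3\). Also
\(d\eta/d\tau\asymp1\). Applying \(L^{-1}\) on a fixed compact interval, we
get \(dY/dX\asymp1\) and \(Y-X=O(\varepsilon)\) in \(C^3\). In the original
variables this means \(y\in C^3\), \(y'\asymp1\), \(y''=O(\varepsilon/x_0)\)
and \(y'''=O(\varepsilon/x_0^2)\), where \(\varepsilon=x_0^2\). Finally,
\eqref{eq:y2} at \(x=0\) gives \(y''(0)=0\).
\end{proof}

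Put \(d=\zeta(\pi)\). By \eqref{eq:zeta},
\begin{equation}\label{eq:d}
	d\asymp1,\qquad d^2-B\asymp1.
\end{equation}
For real \(\mu\), the substitution \(u=\zeta'^{-1/2}w(\zeta)\) takes the
equation \(u''+\mu(q-E)u=0\) on \([0,\pi]\) into
\begin{equation}\label{eq:w}
	\frac{d^2w}{d\zeta^2}+\bigl(\mu(\zeta^2-B)+\psi\bigr)w=0
	\quad(0<\zeta\leqslant d),\qquad
	\psi=\zeta'^{-3/2}\bigl(\zeta'^{-1/2}\bigr)''=O(1).
\end{equation}
It preserves zeros and Dirichlet conditions. The Neumann conditions
\(u'(0)=u'(\pi)=0\) become
\begin{equation}\label{eq:robin}
	w'(0)=0,\qquad w'(d)=\nu w(d),\qquad
	\nu=\frac{\zeta''(\pi)}{2\zeta'(\pi)^2}=O(1).
\end{equation}

\section{The equation for the spectrum}\label{pt:4}
Let \(v_\pm\) be the solutions of \(v''+Qv=0\) with \(v_+(0)=v_-'(0)=1\) and
\(v_+'(0)=v_-(0)=0\). For a constant \(k>0\), let \(\theta_\pm(x)\) be the
continuous argument of \(v_\pm'+ikv_\pm\) with \(\theta_+(0)=\pi/2\) and
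\(\theta_-(0)=0\). Put
\[
	\Theta_\pm(x;Q,k)=\theta_\pm(x)-\theta_\pm(0).
\]
Direct differentiation gives
\begin{equation}\label{eq:prufer}
	\frac{\partial\theta}{\partial x}=k\cos^2\theta+\frac Qk\sin^2\theta,\qquad
	\frac{\partial\theta}{\partial k}=\frac{\sin2\theta}{2k}.
\end{equation}
The zeros of \(v_\pm\) are the points where \(\theta_\pm\in\pi\mathbb Z\), and
these levels are crossed only upwards. By the first equation, \(\Theta_\pm\)
does not decrease when \(Q\) increases. This is Sturm's comparison theorem.

Now let \(Q=\lambda^2(g-a)\). The even and odd parts of a periodic solution
are periodic solutions. So \(\lambda\) is an eigenvalue of \eqref{eq:main}
exactly when \(v_+'(\pi)=0\) or \(v_-(\pi)=0\). Choosing \(k=\lambda^2\), we
write these conditions as
\begin{equation}\label{eq:spec}
	N_\pm(\lambda):=\Theta_\pm\bigl(\pi;\lambda^2(g-a),\lambda^2\bigr)=\pi p,
	\qquad p\in\mathbb Z.
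\end{equation}
When \eqref{eq:spec} holds, the number of zeros in \((0,\pi)\) is \(p\) for
\(v_+\) and \(p-1\) for \(v_-\). In both cases there are \(2p\) zeros on
\([-\pi,\pi)\).

With this choice of \(k\) the equation for the angle is
\begin{equation}\label{eq:mono}
	\theta'=\lambda^2\cos^2\theta+(g-a)\sin^2\theta.
\end{equation}
Its right-hand side is nondecreasing in \(\lambda\) whatever the sign of
\(g-a\), and \(\cos\theta\not\equiv0\). Hence \(N_\pm\) are continuous and
strictly increasing for \(\lambda\geqslant0\). At \(\lambda=0\) the multiples
of \(\pi\) are constant solutions of \eqref{eq:mono}, so \(N_-(0)=0\) and
\(|N_+(0)|<\pi/2\). Since \(g-a\) is positive on an interval, the number of
zeros of \(v_\pm\), and with it \(N_\pm\), tends to infinity with \(\lambda\).
Thus \eqref{eq:spec} has exactly one positive root \(\lambda_\pm(a,p)\) for
each sign and each \(p\geqslant1\). The only other possible positive root is
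\(\lambda_+(a,0)\).

Distinct solutions of \eqref{eq:mono} do not meet, so
\(\theta_-<\theta_+<\theta_-+\pi\) and \(|N_+-N_-|<\pi/2\). Consequently
\begin{equation}\label{eq:order}
	\max_\pm\lambda_\pm(a,p)<\min_\pm\lambda_\pm(a,p+1)\qquad(p\geqslant0),
\end{equation}
where for \(p=0\) the left side means \(\lambda_+(a,0)\), if it exists.
Finally, \(g-a\leqslant a_1\), so consecutive zeros of a solution are at least
\(\pi/(\lambda\sqrt{a_1})\) apart. This gives
\begin{equation}\label{eq:lower}
	\lambda_\pm(a,p)\geqslant p/\sqrt{a_1}.
\end{equation}

\section{Proof of the lemma on the spectrum}\label{pt:5}

\subsection{Proof of assertion (1)}\label{pt:5:1}
Replace \(x\) by \(\pi-x\) and apply Lemma~\ref{lem:1} to
\(q(x)=a_1-g(\pi-x)\) and \(E=a_1-a\). Then \(B=2F(a)/\pi\), and
\(\mu=-\lambda^2\) in \eqref{eq:w}. Consider the quadratic forms
\[
	A_1[f]=\int_0^d\bigl(f'^2+(\lambda^2\zeta^2-\psi)f^2\bigr)\,d\zeta-\nu f(d)^2,
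	\qquad
	A_2[f]=\int_0^\infty(f'^2+\lambda^2\zeta^2f^2)\,d\zeta.
\]
For the sign \(+\) impose no boundary conditions and put \(j=p\). For the sign
\(-\) let \(f\) vanish at the finite endpoints and put \(j=p-1\). Let \(M_i\)
be the eigenvalue of \(A_i\) with index \(j\), counting from \(0\). The
transformed eigenfunction \(w\) has \(j\) zeros in \((0,d)\), so
\(M_1=\lambda^2B\) by the classical oscillation theorem. The eigenvalues of
\(A_2\) are the oscillator levels \(\lambda(2n+1)\), with \(n\) even for \(+\)
and odd for \(-\). Thus \(M_2=\lambda(4p\pm1)\), and \eqref{eq:los1} is the
statement \(M_1=M_2+O(1)\).

Put \(d_1=(d+\sqrt B)/2\) and \(T=\lambda^2d_1^2\). By \eqref{eq:d},
\(d-d_1\asymp1\) and \(T-M_1\asymp\lambda^2\). Let \(\phi\) equal \(0\) on
\([0,d_1]\) and \(\pi/2\) on \([d,\infty)\), and be linear in between. For
\(f_1=f\cos\phi\) and \(f_2=f\sin\phi\) we have, with \(L^2\) norms,
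\[
	\|f\|^2=\|f_1\|^2+\|f_2\|^2,\qquad
	A_i[f]=A_i[f_1]+A_i[f_2]-\|\phi'f\|^2.
\]
The function \(f_2\) vanishes on \([0,d_1]\), and
\(|\nu|f_2(d)^2\leqslant\|f_2'\|^2+C\|f_2\|^2\). Hence
\(A_i[f_2]\geqslant(T-C)\|f_2\|^2\). The function \(f_1\) vanishes for
\(\zeta\geqslant d\). It is therefore admissible for both forms, and their
values on it differ by \(O(\|f_1\|^2)\).

Let \(\{i,i'\}=\{1,2\}\), and require \(f_1\) to be orthogonal to the first
\(j\) eigenfunctions of \(A_{i'}\). Under these \(j\) linear conditions on
\(f\) we obtain \(A_i[f]\geqslant(\min(M_{i'},T)-C)\|f\|^2\). By the max--min
principle,
\[
	M_1\geqslant\min(M_2,T)-C,\qquad M_2\geqslant\min(M_1,T)-C.
\]
Since \(M_1<T-C\) for \(\lambda\gg1\), these inequalities give
\(|M_1-M_2|\leqslant C\), as required.

\subsection{The phase of Weber's equation}\label{pt:5:2}
For real \(b\) let \(Q_b(z)=z^2/4-b\). At points \(z\geqslant0\) where
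\(Q_b(z)>0\), put \(k=k_b(z)=\sqrt{Q_b(z)}\) and
\begin{equation}\label{eq:S}
	S(z,b)=\int_0^z(Q_b)_+^{1/2}\,dt
	=\frac{zk}2-b\ln\left(\frac z2+k\right)+\frac b2\ln|b|.
\end{equation}
We use the following classical fact \cite[\S12.14]{DLMF}. For each fixed
\(b\), the equation \(v''+Q_bv=0\) has a solution \(W(b,z)\) such that, as
\(z\to+\infty\),
\begin{equation}\label{eq:W}
	\begin{gathered}
	W(b,z)=\sqrt{2K/z}\,\bigl(\cos\omega+o(1)\bigr),\qquad
	W(b,-z)=\sqrt{2/(Kz)}\,\bigl(\sin\omega+o(1)\bigr),\\
	K=\sqrt{1+e^{2\pi b}}-e^{\pi b},\qquad
	\omega=\frac{z^2}4-b\ln z+\frac\pi4+\frac12\arg\Gamma\left(\tfrac12+ib\right).
	\end{gathered}
\end{equation}
The uniformity in \(b\) that we need comes from one integration by parts.

\begin{lemma}\label{lem:2}
Fix \(c\in(0,1/2]\). Uniformly for \(z>0\) and \(b\in\mathbb R\) with
\(Q_b(z)\geqslant c^2z^2\),
\[
	\Theta_\pm\bigl(z;Q_b,k_b(z)\bigr)=S(z,b)-\tfrac12H_\pm(b)+O(z^{-2}).
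\]
\end{lemma}

\begin{proof}
Let \(\theta\) and \(\Theta\) be the angle and its increment at \(z\), taken
with \(k=k_b(z)\). By \eqref{eq:prufer}, their total derivative in \(z\) is
\(k+(k'/2k)\sin2\theta\). With \(r=k'/(4k^2)=z/(16k^3)\) this gives
\[
	\frac d{dz}\bigl(\Theta-S+r\cos2\theta\bigr)
	=r'\cos2\theta-\frac{rk'}k\sin^22\theta.
\]
The inequality \(k\geqslant cz\) persists as \(z\) grows. It implies
\(k'=O(1)\), \(r=O(k^{-2})\) and \(r'=O(k^{-3})\). Hence \(\Theta-S\) has a
limit \(\Delta_\pm(b)\) as \(z\to\infty\), and
\begin{equation}\label{eq:tail}
	|\Theta-S-\Delta_\pm(b)|\leqslant
	C\left(k_b(z)^{-2}+\int_z^\infty k_b(t)^{-3}\,dt\right),
\end{equation}
where \(C\) depends only on \(c\). The right-hand side is \(O(z^{-2})\), so it
remains to show that \(\Delta_\pm=-H_\pm/2\).

Fix \(b\). The solution \(v_\pm\) is a multiple of \(W(b,-z)\pm W(b,z)\), and
hence of \(z^{-1/2}\bigl(\sin(\omega\pm\arctan K)+o(1)\bigr)\). Since
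\(\arctan K=\frac\pi4-\frac12\arctan e^{\pi b}\), formulas \eqref{eq:H} and
\eqref{eq:S} give
\[
	\omega\pm\arctan K=\theta_\pm(0)+S-\tfrac12H_\pm(b)+o(1)
	=\theta-\Delta_\pm(b)-\tfrac12H_\pm(b)+o(1).
\]
Let \(z\to\infty\) along the zeros of \(v_\pm\), where
\(\theta\in\pi\mathbb Z\). We find that
\(\Delta_\pm(b)+\frac12H_\pm(b)\in\pi\mathbb Z\).

By \eqref{eq:tail}, the limit defining \(\Delta_\pm\) is uniform for bounded
\(b\), so \(\Delta_\pm\) is continuous. Thus \(\Delta_\pm+H_\pm/2\) is
constant. For \(b<0\), estimate \eqref{eq:tail} also applies at \(z=0\), where
\(\Theta=S=0\), and gives \(\Delta_\pm(b)=O(|b|^{-1})\). Since
\(H_\pm(-\infty)=0\), the constant is zero.
\end{proof}

\subsection{Proof of assertion (2)}\label{pt:5:3}
Apply Lemma~\ref{lem:1} to \(q=g-a_2\), \(E=a-a_2\), \(B=\beta(a)\). Put
\[
	z=\zeta\sqrt{2\lambda},\qquad Z=d\sqrt{2\lambda},\qquad
	b=b_2(\lambda),\qquad k=k_b(Z).
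\]
By \eqref{eq:d}, \(k\asymp Z\asymp\sqrt\lambda\), and by \eqref{eq:zeta},
\begin{equation}\label{eq:action}
	S(Z,b)=\lambda\int_0^d(\zeta^2-B)_+^{1/2}\,d\zeta=\tfrac12\lambda F(a).
\end{equation}
Equation \eqref{eq:w} with \(\mu=\lambda^2\) becomes \(w_{zz}+Qw=0\), where
\(Q=Q_b+\psi/(2\lambda)\). Therefore
\begin{equation}\label{eq:sandwich}
	Q_{b+\delta}\leqslant Q\leqslant Q_{b-\delta},\qquad\delta=C/\lambda.
\end{equation}

The transformed eigenfunction is a multiple of the solution \(v_\pm\) for this
\(Q\). For the sign \(-\), its \(p\)-th positive zero is \(Z\), so
\(\theta_-(Z)=\pi p\). For the sign \(+\), it has \(p\) zeros in \((0,Z)\),
and \eqref{eq:robin} gives
\(\cot\theta_+(Z)=\nu/(k\sqrt{2\lambda})=O(\lambda^{-1})\). In both cases
\[
	\Theta_\pm(Z;Q,k)=\pi p+O(\lambda^{-1}).
\]
By \eqref{eq:sandwich}, this number is at least
\(\Theta_\pm(Z;Q_{b+\delta},k)\) and at most \(\Theta_\pm(Z;Q_{b-\delta},k)\).
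By the second formula in \eqref{eq:prufer}, replacing \(k\) in these two
bounds by \(k_{b+\delta}(Z)\) and \(k_{b-\delta}(Z)\) changes them by
\(O(\lambda^{-2})\). Lemma~\ref{lem:2} now yields
\[
	G(b+\delta)-C\lambda^{-1}\leqslant\pi p\leqslant G(b-\delta)+C\lambda^{-1},
	\qquad G(s)=S(Z,s)-\tfrac12H_\pm(s).
\]
The terms \(s\ln|s|\) in \eqref{eq:S} and \eqref{eq:H} cancel in \(G\). For
\(|s-b|\leqslant\delta\) we have \(s=O(\lambda)\), and \eqref{eq:dH} gives
\[
	G'(s)=-\ln\left(\frac Z2+k_s(Z)\right)+\frac12D(s)\mp\frac\pi{4\cosh\pi s}
	=O(\ln\lambda).
\]
Hence \(\pi p=G(b)+O(\lambda^{-1}\ln\lambda)\). In view of \eqref{eq:action},
this is \eqref{eq:los2}. \qed

\section{Proof of the theorem}\label{pt:6}

\subsection{Proof of the first assertion}
The existence and completeness of the branches and the count of zeros were
obtained in \S\ref{pt:4}. By \eqref{eq:lower}, \(p\gg1\) implies
\(\lambda=\lambda_\pm(a,p)\gg1\). It remains to derive \eqref{eq:thm} for
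\(\lambda\gg1\) and \(p\geqslant1\).

If \(a\geqslant a_0\), then \eqref{eq:los1} gives \(\lambda\asymp\lambda_p^0\).
Here \(\beta(a)\asymp1\), so
\(H_\pm(b_2(\lambda_p^0))=\pm\pi/2+O(\lambda^{-1})\) by \eqref{eq:propH}.
Thus \eqref{eq:los1} implies \eqref{eq:thm}.

If \(a\leqslant a_0\), then \(F(a)\asymp1\). Since \(H_\pm\) are bounded,
\eqref{eq:los2} gives \(\lambda=\lambda_p^0+O(1)\). By the last estimate in
\eqref{eq:propH},
\[
	\bigl|H_\pm(b_2(\lambda))-H_\pm(b_2(\lambda_p^0))\bigr|
	\leqslant C\,\bigl|\ln(\lambda/\lambda_p^0)\bigr|=O(\lambda^{-1}).
\]
Thus \eqref{eq:los2} implies \eqref{eq:thm}.

\subsection{Proof of the second assertion}
By \eqref{eq:order}, the pair \(\lambda_\pm(a,p)\) occupies the places
\(2p-1\) and \(2p\). If \(a\geqslant a_2\), then \(b_2\geqslant0\), and for
\(p\gg1\) formula \eqref{eq:thm} gives
\[
	F(a)\bigl(\lambda_+(a,p)-\lambda_-(a,p)\bigr)
	=2\arctan e^{\pi b_2(\lambda_p^0)}
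	+O\bigl((\lambda_p^0)^{-1}\ln\lambda_p^0\bigr)>0,
\]
because the first term is at least \(\pi/2\). The theorem is proved. \qed

\medskip
We end with a remark on where the numbering starts, a point left implicit in
\cite{Pop}. At \(\lambda=0\), equation \eqref{eq:mono} gives
\(\cot\theta_+(\pi)=\int_0^\pi(a-g)\,dx\). So \(N_+(0)<0\), and the positive
eigenvalue \(\lambda_+(a,0)\) exists, exactly when \(a\) exceeds the mean of
\(g\) (cf.\ \cite{Boc}). It branches off from the eigenvalue \(\lambda=0\) and
inherits its index \(0\). If it were given the index \(1\), all indices in
assertion~(2) would shift by one for these values of \(a\).

\end{document}
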